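\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nonlinear Landau damping in the statistical theory of the discrete self-trapping equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kinetic equation for the two-point correlation function of the discrete self-trapping equation is studied without linearization. Under an explicit condition on the unperturbed spectrum, every small periodic modulation with one continuous derivative in the wave number is damped. The root mean square of the intensity modulation is $O(t^{-\alpha})$ for every $\alpha<3/2$. The condition is necessary for this estimate, and no exponent above $3/2$ is possible. For Gaussian and Lorentzian spectra of any width, the boundary between nonlinear damping and nonlinear instability is found exactly. The results are compared with the continuum limit.
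\end{abstract}

\section{Introduction}

In a rotating frame, a chain of coupled anharmonic oscillators is described by the discrete self-trapping (DST) equation \cite{ELS}
\begin{equation}\label{dst}
i\frac{da_n}{dt}+\lambda(a_{n+1}+a_{n-1})+\mu|a_n|^2a_n=0 .
\end{equation}
We take $\lambda>0$, since $a_n\to(-1)^na_n$ reverses its sign. For $\mu>0$ the uniform Stokes wave is modulationally unstable. Following Alber's theory of random water waves \cite{Alber}, Vi\c sinescu and Grecu \cite{VG} derived a kinetic equation for random amplitudes $a_n$ and linearized it. They estimated the increment of the instability for very narrow spectra. They found that broadening can remove the instability, and likened this to Landau damping. Related linear analyses of lattice models are given in \cite{Marklund,Jablan}.

The rigorous results known to us concern continuous media. For the one-dimensional Alber equation, linear damping is proved in \cite{AAPS}. On a circle, perturbations of size $\epsilon$ are controlled nonlinearly up to times of order $\epsilon^{-1/5}$ \cite{Ath}. Nonlinear scattering of localized perturbations is known for Hartree equations in dimension two and higher \cite{LS,BHS,You,Smith}. For periodic perturbations of the Vlasov equation, nonlinear damping holds for analytic or Gevrey data \cite{MV}, and for Sobolev data when the interaction has finitely many modes \cite{FR}. These theories rely on dispersion, or on phase mixing, fast enough to make the free density integrable in time. On the chain the frequencies fill a bounded band, and a free periodic modulation decays only like $t^{-1/2}$.

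We prove here that Landau damping holds, for all times, in the nonlinear kinetic equation of \cite{VG}. We also identify the spectra for which it holds and its limiting exponent. The interaction with the background screens the band edges and turns $t^{-1/2}$ into almost $t^{-3/2}$. Linear counterparts of this effect are the algebraic damping caused by edges of a frequency spectrum \cite{BOY} and the decay for discrete Schr\"odinger operators with non-resonant edges \cite{EKT}. The main new step is an estimate showing that the screening survives the coupling between harmonics.

Section 2 puts the kinetic equation in a form suited to periodic modulations. Section 3 states and proves the result, and then applies it to Gaussian and Lorentzian spectra.

\section{Kinetic equation for periodic modulations}

Let $\rho(n_1,n_2,t)$ be the ensemble average of $a_{n_1}a^*_{n_2}$ on the infinite chain, and let $I(n)=\rho(n,n,t)$. Gaussian factorization of the fourth moments gives \cite{VG}
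\begin{equation}\label{kin}
i\partial_t\rho+\lambda\sum_\pm\big[\rho(n_1\pm1,n_2)-\rho(n_1,n_2\pm1)\big]+2\mu\big[I(n_1)-I(n_2)\big]\rho=0 .
\end{equation}
This equation is our model, and no further approximation is made.

Write $\langle\phi\rangle=\frac1{2\pi}\int_{-\pi}^\pi\phi\,dk$. Any real, $2\pi$-periodic spectrum $F_0\in C^1$ gives a stationary solution $\rho_0=\langle e^{ik(n_1-n_2)}F_0\rangle$, of intensity $I_0=\langle F_0\rangle$. Fix a period $P\ge2$, and let $\Lambda$ be the set of multiples of $2\pi/P$ modulo $2\pi$. We put
\[
\rho=\rho_0+\sum_{K\in\Lambda}e^{iKn_1}\big\langle e^{ik(n_1-n_2)}h_K(t,k)\big\rangle ,\qquad u_K=\langle h_K\rangle ,
\]
so that $I(n)=I_0+\sum_Ku_Ke^{iKn}$. The function $\rho$ is Hermitian when $h_{-K}(k+K)=h_K^*(k)$. If $F_0>0$ and $h$ is small and Hermitian, then $\rho$ is also positive definite.

With $\nabla_L\phi(k)=\phi(k+L)-\phi(k)$, equation (\ref{kin}) becomes
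\begin{equation}\label{heq}
i\partial_th_K=\omega_Kh_K+2\mu u_K\nabla_KF_0+2\mu\sum_{L\ne0}u_L\nabla_Lh_{K-L},
\end{equation}
where
\[
\omega_K(k)=2\lambda[\cos k-\cos(k+K)]=4\lambda\sin\tfrac K2\,\sin(k+\tfrac K2).
\]
This sinusoid has amplitude $A_K=4\lambda|\sin\frac K2|$. Equation (\ref{heq}) is an ordinary differential equation with quadratic right side in the Banach space of continuous $h$, so it has unique local solutions.

The profile $q_K=e^{it\omega_K}h_K$ satisfies
\begin{equation}\label{qeq}
i\partial_tq_K=2\mu u_Ke^{it\omega_K}\nabla_KF_0+2\mu\sum_{L\ne0,\ \pm}\pm\,u_Le^{itc(k)}Q(t,k).
\end{equation}
In each term of the sum $\omega_K=b+c$, with
\[
\begin{array}{llll}
(+)&c=\omega_L(k),&b=\omega_{K-L}(k+L),&Q=q_{K-L}(t,k+L),\\
(-)&c=\omega_L(k+K-L),&b=\omega_{K-L}(k),&Q=q_{K-L}(t,k).
\end{array}
\]
Suppose that $K\ne0$ and $L\neq K$. The critical points of $b$ are then displaced from those of $\omega_K$ by $L/2$, which is not a multiple of $\pi$. Hence
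\begin{equation}\label{geom}
c'=\omega_K'\ne0\quad\text{wherever}\quad b'=0 .
\end{equation}

\section{Stability analysis}

For $K\ne0$ and $\im\Omega>0$, let $r_K=\sqrt{\Omega^2-A_K^2}$, with $r_K\sim\Omega$ at infinity. Let $z=(\Omega-r_K)/A_K$, so that $|z|<1$. The Poisson kernel formula gives
\[
\mathcal C_K\phi:=r_K\Big\langle\frac{\phi}{\Omega-\omega_K}\Big\rangle=\sum_m\phi_mz^{|m|},
\]
where the Fourier coefficients $\phi_m$ are taken with origin at the maximum of $\omega_K$. By Bernstein's theorem, $\sum|\phi_m|\le C\|\phi\|_{C^{3/4}}$. For such $\phi$ the function $\mathcal C_K\phi$ is therefore bounded and continuous on $\im\Omega\ge0$. At $\Omega=\pm A_K$ it equals $\phi(k_\pm)$, where $\omega_K(k_\pm)=\pm A_K$.

The integral stability equation of \cite{VG} is $D_K=0$, where
\[
D_K(\Omega)=1-2\mu\Big\langle\frac{\nabla_KF_0}{\Omega-\omega_K}\Big\rangle .
\]
We use instead $\Delta_K=r_KD_K=r_K-2\mu\,\mathcal C_K\nabla_KF_0$, which is continuous at the band edges. Our condition, of the type introduced by Penrose \cite{Penrose}, is
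\[
\text{(S)}\qquad \Delta_K(\Omega)\ne0\quad\text{for all }\im\Omega\ge0\text{ and all }K\in\Lambda\setminus\{0\}.
\]
At the edges it requires $\mu\nabla_KF_0(k_\pm)\ne0$.

\medskip
\noindent{\bf Theorem.} {\it Let $\epsilon=\sum_K\|h_K(0)\|_{C^1}$.

(i) Assume (S), and let $7/8<\beta<1$. There are $\epsilon_0,C>0$ such that for $\epsilon\le\epsilon_0$ the solution of (\ref{heq}) is global and, for $K\ne0$ and $T\ge1$,
\begin{equation}\label{rms}
\Big(\frac1T\int_T^{2T}|u_K|^2dt\Big)^{1/2}\le C\epsilon\,T^{-1/2-\beta}.
\end{equation}
Moreover $|u_K(t)|\le C\epsilon(1+t)^{-\beta}$ for $K\ne0$. There are continuous functions $q_K^\infty$, $K\in\Lambda$, such that
\begin{equation}\label{scat}
\sup_k\big|h_K(t,k)-e^{-it\omega_K}q^\infty_K(k)\big|\le C\epsilon(1+t)^{1/2-\beta}.
\end{equation}

(ii) Conversely, suppose that (\ref{rms}) holds for all small Hermitian data, with some $C$ and some $\beta>1/2$. Then (S) holds and $\beta\le1$.

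(iii) Suppose that some $\Delta_K$ vanishes in $\im\Omega>0$, and let $\Gamma$ be the largest imaginary part of such a zero. Then there are Hermitian data of arbitrarily small size $\epsilon$ for which $\max_{K\ne0}|u_K|$ reaches a fixed positive level at a time $\Gamma^{-1}\log(1/\epsilon)+O(1)$.}
\medskip

By (\ref{scat}) and the Riemann--Lebesgue lemma, in case (i) each $\rho(n_1,n_2,t)$ converges to the homogeneous correlation function with spectrum $F_0+q_0^\infty$.

Part (i) is proved in 3a--3c, and parts (ii) and (iii) in 3d. As is usual in this subject \cite{MV,You}, we invert the linear response and treat the rest as a source. The constants in $\lesssim$ and $\simeq$ depend only on $P,\lambda,\mu,F_0,\beta$. We write $\Omega=x+iy$ and $\hat u(\Omega)=\int_0^\infty e^{i\Omega t}u\,dt$.

\vskip .5cm
\noindent{\bf 3a. Motion in a prescribed modulation}
\vskip .3cm

For continuous $u$ with $e^{-yt}u\in L^2$ for all $y>0$, define
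\begin{equation}\label{norm}
\|u\|_L=\sup_{0\le t\le1}|u(t)|+\sup_{x\in\mathbb R,\ 0<y\le1}y^{1-\beta}|r_L(\Omega)|^\beta|\hat u'(\Omega)| .
\end{equation}
In this subsection the $u_L$, $L\ne0$, are prescribed functions with $\|u_L\|_L\le\delta$, where $\epsilon\le\delta\le1$. We put $|u|=\sum_{L\ne0}|u_L|$ and $d(\nu)=|\nu^2-A_L^2|$.

Since $1/2<\beta<1$, the function $|x^2-A_L^2|^{-\beta}$ is integrable on $\mathbb R$. Plancherel's theorem at $y=1/T$, followed by the Schwarz inequality on dyadic intervals, gives for $T\ge1$
\begin{equation}\label{L1}
\int_T^{2T}|u|^2dt\lesssim\delta^2T^{-2\beta},\qquad \int_T^\infty|u|\,dt\lesssim\delta T^{1/2-\beta}.
\end{equation}
As $\beta-1/2>3/8$, we also have $\int_0^\infty(1+t)^{1/8}|u|\,dt\lesssim\delta$.

Next let $B(t,\nu)=\int_0^tis\,e^{i\nu s}u_L(s)\,ds$, with $0\le\im\nu\le1$. For $y'=1/(1+t)$, Parseval's formula reads
\[
B=\frac1{2\pi}\int_{\mathbb R}\hat u_L'(x'+iy')\int_0^te^{i(\nu-x'-iy')s}ds\,dx' .
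\]
The inner integral is $O((y'+|\nu-x'|)^{-1})$, and
\[
\int_{\mathbb R}\frac{d(x')^{-\beta/2}\,dx'}{y'+|\nu-x'|}\lesssim d(\nu)^{-\beta/2}\log\frac{2+|\nu|}{y'} .
\]
To see this, let $m$ be the distance from $\nu$ to $\{\pm A_L\}$. Within $m/2$ of these two points, bound the denominator below by $m/2$. Elsewhere $d(x')\gtrsim d(\nu)$, which gives the logarithm on $|x'|\le2(|\nu|+A_L+1)$. The remaining tail is $O((1+|\nu|)^{-\beta})$. Since $1-\beta<1/8$, we obtain
\begin{equation}\label{B}
|B(t,\nu)|\lesssim\delta(1+t)^{1/8}d(\nu)^{-\beta/2}\log(2+|\nu|).
\end{equation}

With $u$ prescribed, (\ref{qeq}) is linear in $q$. Gronwall's inequality and (\ref{L1}) give
\begin{equation}\label{q1}
|q|\lesssim\delta,\qquad|\partial_tq|\lesssim|u(t)|,\qquad|q(t)-q^\infty|\lesssim\delta(1+t)^{1/2-\beta}
\end{equation}
for some limit $q^\infty$.

Now integrate (\ref{qeq}) in time and differentiate in $k$. When the derivative falls on a phase, it produces
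\[
c'\int_0^tis\,u_Le^{isc}Q\,ds=c'B(t,c)Q(t)-\int_0^tc'B(s,c)\,\partial_sQ\,ds .
\]
The first term of (\ref{qeq}) has the same form, with $c=\omega_K$ and $Q=\nabla_KF_0$. Because $c'^2=d(c)$, the factor $c'$ cancels the singularity in (\ref{B}), and the expression is $O(\delta(1+t)^{1/8})$. The other terms are handled by Gronwall's inequality. Hence
\begin{equation}\label{q2}
|\partial_kq|\lesssim\delta(1+t)^{1/8},\qquad\|q^\infty\|_{C^{3/4}}\lesssim\delta .
\end{equation}
The second bound follows by comparing $q^\infty(k)-q^\infty(k')$ with the same difference at time $t=|k-k'|^{-2}$.

For each term of the sum in (\ref{qeq}), put
\[
\psi(\nu,k)=\int_0^\infty e^{i\nu t}u_L(t)Q(t,k)\,dt .
\]
Integration by parts gives $\partial_\nu\psi=\hat u_L'(\nu)Q^\infty-\int_0^\infty B\,\partial_tQ\,dt$. Thus, for $0<\im\nu\le1$,
\begin{equation}\label{psi}
\begin{gathered}
|\psi|+|\partial_k\psi|\lesssim\delta^2,\\
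\partial_\nu\psi=\hat u'_L(\nu)Q^\infty(k)+O\big(\delta^2d(\nu)^{-\beta/2}\log(2+|\nu|)\big).
\end{gathered}
\end{equation}

\vskip .5cm
\noindent{\bf 3b. Coupling between harmonics}
\vskip .3cm

Fix $K\ne0$ and drop this index. Throughout this subsection $0<y\le1$ and $|x|\le R_0$, where $R_0$ is a large constant chosen in 3c. Set
\[
\Theta=(|r|/y)^{1-\beta}.
\]
Since $|r|^2\ge Ay$, we have $\log(2/y)\lesssim y^{(\beta-1)/2}\lesssim\Theta$.

The relations $\omega''=-\omega$ and $\omega'^2=A^2-\omega^2$ give the identity
\[
r\,\partial_\Omega\frac r{\Omega-\omega}=\partial_k\frac{\omega'}{\Omega-\omega}.
\]
Put $\nu=\nu(k)=\Omega-b(k)$. Integrating by parts in $k$, we find for any $\psi(\nu,k)$ that is analytic in $\nu$ and $C^1$ in $k$
\begin{equation}\label{ident}
r\frac d{d\Omega}\Big\langle\frac{r\,\psi(\nu,k)}{\Omega-\omega}\Big\rangle=\langle w\,\partial_\nu\psi\rangle-\Big\langle\frac{\omega'\,\partial_k\psi}{\Omega-\omega}\Big\rangle,\qquad w=\frac{r^2+\omega'b'}{\Omega-\omega}.
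\end{equation}
Here $\partial_k\psi$ is taken at fixed $\nu$.

The equation $\omega(\zeta)=\Omega$ has two roots $\zeta_1,\zeta_2$ modulo $2\pi$. Write either of them as $\zeta=\xi+i\eta$. Then $|r|=|\omega'(\zeta)|\ge|\omega'(\xi)|$ and $y=|\omega'(\xi)\sinh\eta|$, so that $y/|r|\lesssim|\eta|\lesssim1$. Also
\[
\frac{-2\omega'}{\Omega-\omega}=\cot\frac{k-\zeta_1}2+\cot\frac{k-\zeta_2}2 ,
\]
and the difference of the two cotangents is $\pm2r/(\Omega-\omega)$. Consequently
\begin{equation}\label{log}
\Big\langle\frac{|r|+|\omega'|}{|\Omega-\omega|}\Big\rangle\lesssim\log\frac2y .
\end{equation}

The first term of (\ref{ident}) is controlled by the following estimate.

\medskip
\noindent{\bf Lemma.} {\it Let $v=\hat u_L$ with $\|u_L\|_L\le1$, and let $\|\varphi\|_{C^{3/4}}\le1$. Then}
\begin{equation}\label{key}
\big|\langle w\,\varphi\,v'(\nu)\rangle\big|\lesssim\Theta,\qquad\big\langle|w|\,d(\nu)^{-\beta/2}\big\rangle\lesssim\Theta .
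\end{equation}

\noindent{\it Proof.} If $L=K$, then $b=0$ and $d(\nu)=|r|^2$. The first average equals $r\,v'(\Omega)\,\mathcal C\varphi$, which is $O(\Theta)$ by (\ref{norm}). The second is bounded by (\ref{log}).

From now on $L\ne K$. Since $b'=\omega'-c'$,
\[
w=\Omega+\omega+\frac{c'}2\sum_{j=1,2}\cot\frac{k-\zeta_j}2 .
\]
Fix a small $\ell_0>0$. Then $w$ is a sum of boundedly many terms of two kinds. A {\it regular} term is supported on an arc and is bounded in $C^1$ there. A {\it singular} term is $c'(k)/(k-\zeta)$ on the arc $|k-\xi|<\ell_0$, with $|\eta|<\ell_0$.

We need two tools. First, $c'^2=d(c)$ and $\nu-c=\omega(\zeta)-\omega(k)$, so
\begin{equation}\label{cprime}
c'(k)^2\lesssim d(\nu(k))+|k-\zeta| .
\end{equation}

The second tool is an estimate on intervals. On bounded subsets of the upper half-plane, $|v'(\nu)|\lesssim(\im\nu)^{\beta-1}d(\nu)^{-\beta/2}$, and $d(\nu)$ is comparable to the distance from $\nu$ to $\{\pm A_L\}$. For $\im\nu>1$ the bound on $v'$ follows from $u_L\in L^1$. Let $J$ be an interval and $d_J=\min_Jd(\nu(k))$. Take $k_1,k_2\in J$ and $s=|b(k_1)-b(k_2)|$. Integrate $v'$ from $\nu(k_1)$ up by $s$, across, and down to $\nu(k_2)$. At height $s'$ above the original line we have $d\gtrsim d_J+s'$. Therefore
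\[
|v(\nu(k_1))-v(\nu(k_2))|\lesssim\min\big(s^{\beta/2},\,s^\beta d_J^{-\beta/2}\big).
\]
Young's inequality \cite{Young} states that, for H\"older exponents with $\theta+\theta'>1$,
\[
\Big|\int_JU\,dV\Big|\le C\big(\sup|U|+|J|^\theta[U]_\theta\big)\,|J|^{\theta'}[V]_{\theta'} ,
\]
where $[\cdot]_\theta$ is the H\"older seminorm on $J$.

Let $b_J$ be the distance from $J$ to the critical points of $b$, and suppose that $b_J\gtrsim|J|$. Then $|b'|\simeq b_J$ on $J$. For $\phi\in C^1(J)$ take $U=-\phi\varphi/b'$, $V=v(\nu(k))$ and $\theta=3/4$, with $\theta'=\beta/2$ or $\beta$. With $\Phi=\sup_J(|\phi|+|J||\phi'|)$, this gives
\begin{equation}\label{Y}
\Big|\int_J\phi\,\varphi\,v'(\nu)\,dk\Big|\lesssim\frac\Phi{b_J}\min\Big\{(b_J|J|)^{\beta/2},\ (b_J|J|)^\beta d_J^{-\beta/2}\Big\}.
\end{equation}

{\it Regular terms.} Since $d\gtrsim y$, we have $|v'|\lesssim y^{\beta/2-1}$. The points within $\sqrt y$ of a critical point of $b$ therefore contribute $O(y^{(\beta-1)/2})$. Cut the rest of the arc into intervals at dyadic distances $R\ge\sqrt y$ from these points. By (\ref{Y}) each contributes $O(R^{\beta-1})$, and the sum is $O(y^{(\beta-1)/2})=O(\Theta)$. The second average in (\ref{key}) is $O(1)$, because $\int|X-b(k)|^{-\beta/2}dk$ is bounded uniformly in real $X$ when $\beta<1$.

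{\it Singular terms with $\xi$ at distance at least $3\ell_0$ from the critical points of $b$.} Here $|b'|\simeq1$ on the arc. Cut the arc into the central interval $|k-\xi|\le|\eta|$ and dyadic intervals. On each of them $|k-\zeta|\simeq R$ and $|J|\lesssim R$, where $R=2^j|\eta|$, $j\ge0$. By (\ref{cprime}), the function $\phi=c'/(k-\zeta)$ has $\Phi\lesssim(d_J+R)^{1/2}/R$. By (\ref{Y}), the interval contributes at most a constant times
\[
R^{\beta-1}(d_J+R)^{(1-\beta)/2}\lesssim R^{\beta-1}.
\]
The sum over $j$ is $O(|\eta|^{\beta-1})=O(\Theta)$.

For the second average, (\ref{cprime}) gives
\[
\frac{|c'|\,d^{-\beta/2}}{|k-\zeta|}\lesssim\frac1{|k-\zeta|}+\frac{d^{-\beta/2}}{|k-\zeta|^{1/2}}\lesssim\frac1{|k-\zeta|}+d^{-\beta}.
\]
Since $|b'|\simeq1$ and $\beta<1$, the integral is $O(\log(2/y))$.

{\it Singular terms with $\xi$ at distance $X<3\ell_0$ from a critical point of $b$.} If $\ell_0$ is small, (\ref{geom}) and (\ref{cprime}) show that $|\omega'|$, $|c'|$ and $d(\nu)$ are bounded below on the arc. Hence $|r|\simeq1$, $|\eta|\simeq y$ and $\Theta\simeq y^{\beta-1}$. The second average is $O(\log(2/y))$. Moreover $|v'(\nu)|\lesssim y^{\beta-1}$, and Cauchy's estimate gives $|v''(\nu)|\lesssim y^{\beta-2}$.

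Replacing $c'\varphi$ by its value at $\xi$ costs $O(y^{\beta-1})$, because $|k-\xi|^{-1/4}$ is integrable. It remains to bound $\int v'(\nu(k))\,dk/(k-\zeta)$ over the arc.

Let $\ell=y/(X+\sqrt y)$, so that $\ell\le\sqrt y$ and $\ell(X+\ell)\gtrsim y$. For $|k-\xi|\le\ell$ we have $|b'|\lesssim X+\sqrt y$, and therefore
\[
|v'(\nu(k))-v'(\nu(\xi))|\lesssim y^{\beta-1}|k-\xi|/\ell .
\]
The integral of $1/(k-\zeta)$ over any interval centred at $\xi$ has modulus at most $\pi$. So this central part contributes $O(y^{\beta-1})$.

Cut the rest into shells $R\le|k-\xi|\le2R$, with $R=2^j\ell$. If $R\le X/4$ or $R\ge2X$, the intervals of the shell have $b_J\simeq X+R$. By (\ref{Y}) they contribute $O((R(X+R))^{\beta-1})$. These terms sum to $O((\ell(X+\ell))^{\beta-1})=O(y^{\beta-1})$. There are at most three other shells, and each contributes $O(y^{\beta-1})$ when estimated by absolute values. \hfill$\square$

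\vskip .5cm
\noindent{\bf 3c. The self-consistent modulation}
\vskip .3cm

Given $u$ and $q$ as in 3a, define $\tilde u_K$, $K\ne0$, by the Volterra equation
\begin{multline}\label{volt}
\tilde u_K(t)=\langle e^{-it\omega}h_K(0)\rangle-2i\mu\int_0^t\langle e^{-i(t-s)\omega}\nabla_KF_0\rangle\,\tilde u_K(s)\,ds\\
-2i\mu\sum_{L\ne0,\ \pm}\pm\int_0^tu_L(s)\langle e^{-it\omega+isc}Q(s)\rangle\,ds .
\end{multline}
If $\tilde u=u$, integration of (\ref{qeq}) shows that $u_K=\langle e^{-it\omega}q_K\rangle$. A fixed point therefore solves (\ref{heq}).

The solution of (\ref{volt}) grows at most exponentially. For large $y$ its transform is
\begin{equation}\label{lap}
\hat{\tilde u}_K=\frac g\Delta,\qquad g=\Big\langle\frac{r\,\Psi}{\Omega-\omega}\Big\rangle,\qquad\Psi=ih_K(0)+2\mu\sum_{L\ne0,\ \pm}\pm\,\psi(\Omega-b,k).
\end{equation}
By (S), $g/\Delta$ is analytic for all $y>0$, and it is $O(1/|\Omega|)$ at infinity. By the Paley--Wiener theorem, $e^{-yt}\tilde u_K\in L^2$ and (\ref{lap}) holds for every $y>0$.

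Let $E=\epsilon+\delta^2$ and $0<y\le1$. Choose $R_0\geq 16\lambda+2$ so large that $|D|\ge1/2$ for $|x|\ge R_0$. In that region $|D'|\lesssim|x|^{-2}$. By (\ref{psi}), $|\Psi|\lesssim E$ and $|\partial_\Omega\Psi|\lesssim Ey^{\beta-1}|x|^{-\beta}\log|x|$ there. Differentiating $D^{-1}\langle\Psi/(\Omega-\omega)\rangle$ gives
\begin{equation}\label{far}
|\hat{\tilde u}{}'_K|\lesssim E\,y^{\beta-1}|x|^{-3/2}\qquad(|x|\ge R_0).
\end{equation}

For $|x|\le R_0$, insert (\ref{psi}) into (\ref{ident}). Apply (\ref{log}) and the Lemma, with $\varphi$ a multiple of $Q^\infty$. The result is
\[
|rg'|\lesssim E\Theta .
\]
In particular $|g'|\lesssim Ey^{\beta/2-1}$, and integration down from $y=1$ gives $|g|\lesssim E$. Applying (\ref{ident}) and (\ref{log}) to $\nabla_KF_0$ gives $|r\Delta'|\lesssim\Theta$. Finally, $|\Delta|\gtrsim1$ by (S) and continuity. Therefore
\begin{equation}\label{near}
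|\hat{\tilde u}{}'_K|\lesssim E\Theta/|r|=E\,y^{\beta-1}|r|^{-\beta}\qquad(|x|\le R_0).
\end{equation}

On $0\le t\le1$, Gronwall's inequality gives $|\tilde u_K|\lesssim E$. We have proved that
\[
\|\tilde u_K\|_K\le C_1(\epsilon+\delta^2)
\]
for some $C_1\ge1$. Take $\delta=2C_1\epsilon$ and $\epsilon_0=1/(4C_1^2)$. Then $u\mapsto\tilde u$ maps the ball $\max_L\|u_L\|_L\le\delta$ into itself. The bounds (\ref{far}) and (\ref{near}) are integrable in $x$. Fourier inversion at $y=1/t$ therefore also gives $|\tilde u_K(t)|\lesssim\epsilon t^{-\beta}$ for $t\ge1$.

Iterate the map starting from $u=0$. All iterates satisfy (\ref{L1}), (\ref{q1}) and the pointwise bound. For two of them, $u$ and $u^\circ$, Gronwall's inequality in (\ref{qeq}) and (\ref{volt}) gives
\[
|\tilde u-\tilde u^\circ|(t)\le C_T\int_0^t|u-u^\circ|\,ds\qquad(t\le T).
\]
Successive differences are thus $O((C_TT)^j/j!)$ on $[0,T]$. The iterates converge locally uniformly to a fixed point, which yields the solution of (\ref{heq}). The limit inherits (\ref{L1}), (\ref{q1}) and the pointwise bound. This proves (i).

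\vskip .5cm
\noindent{\bf 3d. Necessity and instability}
\vskip .3cm

Assume the hypothesis of (ii). Multiply fixed Hermitian data by a factor tending to zero, and divide the solution by that factor. On bounded time intervals it converges to the solution of the linearized equation, which therefore satisfies (\ref{rms}). Any data are a complex combination of two Hermitian ones. So every linear solution with $C^1$ data has
\[
\int_0^\infty(1+t)^s|u_K|\,dt<\infty\qquad\text{for }s<\beta-\tfrac12 .
\]
Its transform is $\hat u_K=i\,\mathcal C_Kh_K(0)/\Delta_K$.

For $h_K(0)=1$ this equals $i/\Delta_K$. It must be bounded in the upper half-plane, and (S) follows. For $h_K(0)=\omega_K/A_K$ it equals $iz/\Delta_K$. If $\beta>1$, both functions are H\"older continuous with an exponent above $1/2$. So is their quotient $z$ near $\Omega=A_K$. This is false, since $z$ has a square-root singularity there. Part (ii) follows.

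For (iii) we use the standard passage from linear to nonlinear instability (cf.\ \cite{GS}). The linearized generator is bounded on continuous $h$. In each harmonic it is a rank-one perturbation of multiplication by $\omega_K$, so its non-real spectrum consists of the zeros of the $D_K$. The linear flow is therefore $O(e^{3\Gamma t/2})$.

Let $D_K(\Omega)=0$ with $\im\Omega=\Gamma$. The eigenfunction $2\mu\nabla_KF_0/(\Omega-\omega_K)$ is $C^1$ and has mean one. As data take $\epsilon'e^{i\chi}$ times this mode, plus its Hermitian conjugate, so that $\epsilon\simeq\epsilon'$. Duhamel's formula and a continuity argument show that the solution differs from the linear one by $O(\epsilon'^2e^{2\Gamma t})$ while $\epsilon'e^{\Gamma t}\le c_1$, for a small fixed $c_1$. Define $t_*$ by $\epsilon'e^{\Gamma t_*}=c_1$, and choose $\chi$ so that $e^{i\chi-i\Omega t_*}>0$. Then $|u_K(t_*)|\ge c_1-Cc_1^2\ge c_1/2$. This completes the proof of the Theorem.

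\vskip .5cm
\noindent{\bf 3e. Single-peaked spectra}
\vskip .3cm

Let $F_0$ be even and strictly decreasing on $[0,\pi]$, and let $\mu\ne0$. Put $\kappa=K/2\in(0,\pi)$ and $\theta=k+\kappa$. Then $\omega=A\sin\theta$, and $N=\nabla_KF_0=F_0(\theta+\kappa)-F_0(\theta-\kappa)$ is odd in $\theta$. Since $F_0$ is an increasing function of $\cos k$, we have $N\omega<0$ whenever $\omega\ne0$. Hence
\begin{equation}\label{sym}
D_K=1-2\mu\Big\langle\frac{|N\omega|}{\omega^2-\Omega^2}\Big\rangle ,\qquad\Delta_K(\pm A)\ne0 .
\end{equation}
The imaginary part of $D_K$ is nonzero when $\Omega^2$ is not real. By the Plemelj formula, it is also nonzero when $0<\Omega^2<A^2$.

Suppose that $\mu>0$. Then $D_K>1$ for $\Omega^2>A^2$, and along the positive imaginary axis $D_K$ increases from $D_K(0)$ to $1$. So (S) is equivalent to $D_K(0)>0$ for all nonzero $K\in\Lambda$. If $D_K(0)<0$, there is exactly one unstable root, $\Omega=i\Omega_i$.

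Suppose that $\mu<0$. There is no unstable root, but $D_K$ increases from $-\infty$ to $1$ on $(A,\infty)$ and so has a real zero. This is an undamped mode, and by (ii) the damping estimate fails.

Now write $F_0=I_0\sum_mR_me^{imk}$, $G=\mu I_0/\lambda$ and $\Omega_i=4\lambda\sin\kappa\,\sinh s$. We have
\[
N=-4I_0\sum_{m\ge1}R_m\sin m\kappa\,\sin m\theta,\qquad\frac{\sin\theta}{\sin^2\theta+\sinh^2s}=\frac2{\cosh s}\sum_{m\ \rm odd}e^{-ms}\sin m\theta ,
\]
where odd $m$ run over $1,3,5,\dots$. Substitution in (\ref{sym}) gives
\begin{equation}\label{series}
D_K(i\Omega_i)=1-\frac{2G}{\cosh s}\sum_{m\ \rm odd}R_me^{-ms}\,\frac{\sin m\kappa}{\sin\kappa}.
\end{equation}

The Theorem does not need any symmetry of $F_0$. For example, suppose only that $F_0(k)>F_0(\pi-k)$ for $|k|<\pi/2$. This covers the spectra below shifted to any carrier $|k_0|<\pi/2$. Then $\pm\nabla_KF_0(k_\pm)<0$. For $\mu>0$, in fixed neighbourhoods of $\Omega=\pm A$, we get $\pm\operatorname{Re}\Delta_K>0$, because $\pm\operatorname{Re}r\ge0$ there. Elsewhere $|r|$ is bounded below. So (S) holds for all small $\mu>0$.

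\vskip .5cm
\noindent{\bf 3f. Gaussian spectrum}
\vskip .3cm

The periodic Gaussian is
\[
F_0=I_0\frac{\sqrt{2\pi}}\sigma\sum_je^{-(k+2\pi j)^2/2\sigma^2},\qquad R_m=e^{-\sigma^2m^2/2}.
\]
By Jacobi's triple product it is a product of positive increasing functions of $\cos k$, so 3e applies for every $\sigma>0$. Setting (\ref{series}) to zero determines the increment exactly. Define
\begin{equation}\label{Gc}
G_c=\Big(2\sum_{m\ \rm odd}m\,e^{-\sigma^2m^2/2}\Big)^{-1}.
\end{equation}
We have $|\sin m\kappa|<m\sin\kappa$ for $m\ge3$, and the ratio of the two sides tends to one as $\kappa\to0$. Hence for $0<G\le G_c$ small modulations of every period are nonlinearly damped. For $G>G_c$ the spectrum is nonlinearly unstable at all sufficiently long periods. For small widths $G_c\sim\sigma^2$, which has the form of Alber's continuum criterion \cite{Alber}.

\vskip .5cm
\noindent{\bf 3g. Lorentzian spectrum}
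\vskip .3cm

The Lorentzian of \cite{VG} is
\[
F_0=I_0\frac{p\sqrt{1+p^2}}{\sin^2\frac k2+p^2},\qquad R_m=e^{-\gamma|m|},\qquad p=\sinh\frac\gamma2 .
\]
The series (\ref{series}) is geometric, and the increment is given for every $p>0$ by
\begin{equation}\label{lor}
\sinh^2(s+\gamma)+\sin^2\frac K2=G\,\frac{\cosh(s+\gamma)}{\cosh s},\qquad\Omega_i=4\lambda\sin\frac K2\,\sinh s .
\end{equation}
Evaluating at $s=0$, we find that the damping estimate (\ref{rms}) holds at period $P$ if and only if
\begin{equation}\label{thr}
0<\frac{\mu I_0}\lambda<\frac{4p^2(1+p^2)+\sin^2(\pi/P)}{1+2p^2}.
\end{equation}
Above the upper bound the spectrum is nonlinearly unstable.

For fixed $G>\sin^2\frac K2$ and $p\to0$, equation (\ref{lor}) gives
\[
\Omega_i=4\lambda\sin\frac K2\left[\sqrt{G-\sin^2\tfrac K2}-p\,\frac{G+2\cos^2\frac K2}{\sqrt{G+\cos^2\frac K2}}+O(p^2)\right].
\]
The leading term is that of \cite{VG}. The term linear in $p$ corrects the approximate one given there.

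When $G$, $p^2$ and $K^2$ are small and of the same order, (\ref{lor}) reduces to
\[
\Omega_i=2\lambda K\big(\sqrt{G-K^2/4}-2p\big).
\]
This is the result for the nonlinear Schr\"odinger equation with a Lorentzian of half-width $2p$, where a negative value means exponential damping of the linear mode. On the chain, part (ii) excludes exponential damping of general small modulations, even for this analytic spectrum.

To conclude, the Landau damping suggested in \cite{VG} is a property of the full nonlinear kinetic equation. For focusing chains with a symmetric single-peaked spectrum it persists up to the exact instability threshold, and its limiting exponent is $3/2$. The constants in the Theorem depend on the period. Localized perturbations, the endpoint $\beta=1$ and the validity of the Gaussian factorization are not settled here.

\begin{thebibliography}{99}
\bibitem{ELS} J.C. Eilbeck, P.S. Lomdahl, A.C. Scott, Physica D {\bf 16}, 318 (1985).
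\bibitem{Alber} I.E. Alber, Proc. R. Soc. Lond. A {\bf 363}, 525 (1978).
\bibitem{VG} A. Vi\c sinescu, D. Grecu, Eur. Phys. J. B {\bf 34}, 225 (2003); arXiv:nlin/0212043.
\bibitem{Marklund} M. Marklund, P.K. Shukla, R. Bingham, J.T. Mendon\c ca, Phys. Rev. A {\bf 74}, 045801 (2006).
\bibitem{Jablan} M. Jablan, H. Buljan, O. Manela, G. Bartal, M. Segev, Opt. Express {\bf 15}, 4623 (2007).
\bibitem{AAPS} A.G. Athanassoulis, G.A. Athanassoulis, M. Ptashnyk, T. Sapsis, Kinet. Relat. Models {\bf 13}, 703 (2020); arXiv:1808.05191.
\bibitem{Ath} A. Athanassoulis, arXiv:2604.16998.
\bibitem{LS} M. Lewin, J. Sabin, Anal. PDE {\bf 7}, 1339 (2014).
\bibitem{BHS} A. Borie, S. Hadama, J. Sabin, arXiv:2504.19552.
\bibitem{You} C. You, arXiv:2408.15972.
\bibitem{Smith} M. Smith, arXiv:2412.14842.
\bibitem{MV} C. Mouhot, C. Villani, Acta Math. {\bf 207}, 29 (2011).
\bibitem{FR} E. Faou, F. Rousset, Arch. Ration. Mech. Anal. {\bf 219}, 887 (2016).
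\bibitem{BOY} J. Barr\'e, A. Olivetti, Y.Y. Yamaguchi, J. Phys. A {\bf 44}, 405502 (2011).
\bibitem{EKT} I. Egorova, E. Kopylova, G. Teschl, J. Spectr. Theory {\bf 5}, 663 (2015).
\bibitem{Penrose} O. Penrose, Phys. Fluids {\bf 3}, 258 (1960).
\bibitem{Young} L.C. Young, Acta Math. {\bf 67}, 251 (1936).
\bibitem{GS} Y. Guo, W.A. Strauss, Commun. Pure Appl. Math. {\bf 48}, 861 (1995).
\end{thebibliography}

\end{document}
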